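# Nonlinear Clausius Relations of Optimal Order for Heat Conducting Steady States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komatsu, Nakagawa, Sasa and Tasaki extended the Clausius relation to nonequilibrium steady states with an error of second order in the degree of nonequilibrium $\epsilon$. They also showed that a work–heat correlation reduces the error to third order when the differences of the inverse temperatures are held fixed. We determine the best accuracy that relations of this type can reach. For Markov jump processes, with or without momentum-like variables, we construct for each $n$ an entropy and a Clausius relation that contains cumulants up to order $n$ and has error $O(\epsilon^{2n})$ in every quasi-static operation. Two-point correlations therefore suffice for an error of fourth order. The known cumulant expansion needs at least $2n-1$ cumulants to reach $O(\epsilon^{2n})$. We prove that no choice of entropy and coefficients improves the exponent $2n$, and that this accuracy fixes the coefficients. For Ising systems at high temperature, we bound the error per site uniformly in the system size.

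## 1 Introduction

### 1.1 Background and motivation

A nonequilibrium steady state (NESS) produces entropy at a constant rate, so the Clausius relation cannot hold for it without a subtraction. Oono and Paniconi [4] proposed subtracting the steady heat currents. Ruelle [5] and Komatsu, Nakagawa, Sasa and Tasaki (KNST) [3] showed that the remaining excess entropy production equals minus the change of an entropy, up to an error of order $\epsilon^2$.

In [1], KNST reduced this error by adding a correlation between work and heat. Nakagawa [7] obtained a relation of the same accuracy that contains heat current correlations. Sagawa and Hayakawa [6] expressed the excess entropy production as a geometric phase and showed that in general it is not the change of any state function.

To our knowledge, the strongest result in this direction is the later work [2] of KNST. For Markov jump processes they proved an exact equality between exponential averages, and obtained higher order relations by truncating its cumulant expansion. Other schemes [8–10] give exact relations, but they subtract quantities that are not determined by measurements of heat and work.

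These results leave two questions. How accurate can a Clausius relation be if it contains only correlations of a given order? Can its error be controlled in a large system, a problem raised at the end of [1]? We answer the first for relations that are linear in the cumulants, and the second for a class of interacting spin systems.

### 1.2 Brief summary of the setting and the results

Consider a system attached to several heat baths, and let $\beta$ be the mean of their inverse temperatures. Let $\Theta$ be the entropy produced in the baths during a slow operation, and $\Theta^{\rm ex}$ its excess part. We add the change of $\beta$ times the energy of the system, and write $\Phi=\Theta+\Delta(\beta H)$.

**The two-point relation.** Our simplest new result is

$$
\Delta S_2=-\langle\Theta^{\rm ex}\rangle+\frac1{12}\Big\{\langle\Phi;\Phi\rangle-\langle\Phi;\Phi\rangle^\dagger\Big\}+O(\epsilon^4\delta).\tag{1.1}
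$$

Here $\langle A;B\rangle$ is the covariance, $\dagger$ refers to the operation performed backwards, and $\delta$ is the length of the path in parameter space. All parameters may vary, including the temperature differences. The entropy $S_2$ agrees with that of [1] through second order in $\epsilon$.

**Higher orders.** Each further cumulant gains two powers of $\epsilon$. In the following comparison, $\delta_{\rm r}$ is the accumulated change of the differences of the inverse temperatures, and $\delta_{\rm o}$ is that of the other parameters.

| Relation | Highest cumulant | Error |
|---|---|---|
| Extended Clausius relation [3, 5] | $1$ | $O(\epsilon^2\delta)$ |
| Nonlinear relation [1] | $2$ | $O(\epsilon^2\delta_{\rm r})+O(\epsilon^3\delta_{\rm o})$ |
| Truncated cumulant expansion [2] | $n$ | order $\epsilon^{n+1}$ at best (Section 3.4) |
| Present paper | $n$ | $O(\epsilon^{2n}\delta)$, which is optimal |

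**Origin of the gain.** Time reversal relates the generating function at $\lambda$ to its value at $1-\lambda$. Measuring $n$ derivatives at $\lambda=0$ therefore also gives $n$ derivatives at $\lambda=1$, and Hermite's two-point formula [14] uses both sets.

This use of Hermite's formula is borrowed from the computation of equilibrium free energies by Hummer and Szabo [15]. The combination with the factor $1/12$ appears in Hummer's estimator for finite-time work [16]. The new results here are the relations for NESS with their entropies and error bounds, the matching lower bound, and the uniformity in the system size.

## 2 Main results

### 2.1 Setup and basic definitions

**System and parameters.** As in [2], we treat Markov jump processes on a finite set $\mathcal S$. The set carries an involution $x\mapsto x^*$, which represents the reversal of momenta and may be the identity. For a function $\phi$ on $\mathcal S$ we write $\phi^*(x)=\phi(x^*)$.

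The parameters $\alpha=(\beta_1,\dots,\beta_m;\nu)$ range over a compact set on which all $\beta_k>0$. The energy satisfies $H_\nu=H_\nu^*$. The $k$-th bath induces jumps with rates $R_k(x\to y)$ that obey local detailed balance,

$$
e^{-\beta_kH_\nu(x)}R_k(x\to y)=e^{-\beta_kH_\nu(y)}R_k(y^*\to x^*).\tag{2.1}
$$

The energy and the rates are smooth in $\alpha$, and $\nu$ may also control the couplings to the baths. We assume that the process is irreducible and that $x$ and $x^*$ have the same total escape rate.

Let $\rho$ be the stationary distribution and $U=\sum_x\rho(x)H_\nu(x)$. We set

$$
\beta=\frac1m\sum_k\beta_k,\quad a_k=\beta_k-\beta,\quad\epsilon=\frac{\max_k|a_k|}{\beta},\quad h=\beta H_\nu,\quad Z=\sum_xe^{-h(x)}.
$$

**Operations.** An operation is a piecewise smooth path $\alpha(s)$, $0\le s\le1$, from $\alpha_{\rm i}$ to $\alpha_{\rm f}$. The system starts in the NESS at $\alpha_{\rm i}$, and the parameters are held at each of the values $\alpha_j=\alpha(j/N)$, $j=0,\dots,N$, for a time $\tau$. The quasi-static limit, written $\lim_{\rm qs}$, is $\tau\to\infty$ followed by $N\to\infty$. The reversed operation starts in the NESS at $\alpha_{\rm f}$ and visits the same values in the opposite order.

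For an operation, $\epsilon$ denotes the maximum along the path, and $\delta=\int|d\alpha|$. We fix units and use the maximum norm for all parameter vectors. The symbol $\Delta$ means final value minus initial value.

**Entropy production and work.** Let $J_k(t)$ be the heat current from the $k$-th bath into the system, and let $t_j$ be the time of the $j$-th step. Define

$$
\Theta=-\int dt\sum_k\beta_kJ_k,\qquad\Psi=-\int dt\sum_ka_kJ_k,\qquad\tilde W=\sum_{j=1}^N(h_j-h_{j-1})(x(t_j)),
$$

where $h_j$ is $h$ at $\alpha_j$. For constant $\beta$, $\tilde W$ is $\beta$ times the work $W$. By energy conservation,

$$
\Phi:=\Psi+\tilde W=\Theta+\Delta h.\tag{2.2}
$$

The excess $\Theta^{\rm ex}$ is obtained from $\Theta$ by subtracting from each $J_k$ its steady mean at the current parameters. We write $\langle\Theta^{\rm ex}\rangle$ for the quasi-static limit of its average.

Let $\kappa_p(\Phi)$ and $\kappa_p^\dagger(\Phi)$ be the $p$-th cumulants in the operation and in its reverse. Their *odd part* is

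$$
K_p=\lim_{\rm qs}\tfrac12\big\{\kappa_p(\Phi)-\kappa_p^\dagger(\Phi)\big\}.\tag{2.3}
$$

Odd parts of joint cumulants are defined in the same way. We show in Section 3.1 that these limits exist.

### 2.2 Clausius relation and its extensions

**Known relations.** The symmetrized entropy of [3] is

$$
S_{\rm sym}=-\frac12\sum_x\rho(x)\{\log\rho(x)+\log\rho(x^*)\}.
$$

The main result of [1] is

$$
\Delta S_{\rm sym}=-\langle\Theta^{\rm ex}\rangle+\tfrac12\langle\tilde W;\Theta\rangle+O(\epsilon^2\delta_{\rm r})+O(\epsilon^3\delta_{\rm o}).\tag{2.4}
$$

The exact equality announced in [1] and proved in [2] states that a nonequilibrium free energy $F$ satisfies

$$
\Delta(\beta F)=\log\frac{\langle e^{-\Phi/2}\rangle^\dagger}{\langle e^{-\Phi/2}\rangle}.\tag{2.5}
$$

Our proofs do not use either result.

**The entropies.** Run the process at constant $\alpha$ for a time $\tau$, starting either from $\rho$ or from the canonical distribution $e^{-h}/Z$. Denote the two averages by "ss" and "can", and put

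$$
\gamma_\alpha(\lambda)=\lim_{\tau\to\infty}\log\frac{\langle e^{-\lambda\Psi}\rangle_{\rm ss}}{\langle e^{-\lambda\Psi}\rangle_{\rm can}}.\tag{2.6}
$$

Its derivatives at $\lambda=0$ are, up to sign, differences of cumulants of $\Psi$. For $n\ge1$ define

$$
b_{n,p}=\binom np\frac{(2n-p)!}{(2n)!},\qquad S_n(\alpha)=\beta U+\log Z-\sum_{p=1}^nb_{n,p}\,\gamma_\alpha^{(p)}(0).\tag{2.7}
$$

In equilibrium $\Psi=0$, so every $S_n$ is the equilibrium entropy.

**Theorem 1.** *There are constants $C,\epsilon_0>0$, independent of $n$ and of the operation, such that for all $n\ge1$ and all operations with $\epsilon\le\epsilon_0$,*

$$
\Delta S_n=-\langle\Theta^{\rm ex}\rangle+2\sum_{p=2}^n(-1)^pb_{n,p}K_p+\mathcal R_n,\tag{2.8}
$$

$$
|\mathcal R_n|\le C\,\delta\,\binom{2n}{n}^{-1}\Big(\frac{\epsilon}{\epsilon_0}\Big)^{2n}.\tag{2.9}
$$

*Moreover, for $\epsilon\le\epsilon_0$,*

$$
|S_n-S_{\rm sym}|\le C(\epsilon/\epsilon_0)^3.\tag{2.10}
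$$

The case $n=1$ is the extended Clausius relation, and $n=2$ is (1.1). For $n=3$ we obtain

$$
\Delta S_3=-\langle\Theta^{\rm ex}\rangle+\tfrac15K_2-\tfrac1{60}K_3+O(\epsilon^6\delta).
$$

*Remark.* The reversed operation is not essential. In a NESS, the $p$-th cumulant of $\Psi$ over a time $\tau$ is $v_p\tau+q_p+o(1)$ for certain functions $v_p(\alpha)$ and $q_p(\alpha)$. We will show that

$$
K_p=\lim_{\rm qs}\Big\{\kappa_p(\Phi)-\tau\sum_{j=0}^Nv_p(\alpha_j)\Big\}-\tfrac12\{q_p(\alpha_{\rm i})+q_p(\alpha_{\rm f})\}.\tag{2.11}
$$

Thus $K_p$ is an excess cumulant, in the same sense as the excess heat.

**Large systems.** Place spins $\sigma_i=\pm1$ on a graph with $V$ vertices and degrees at most $z$. Take $\sigma^*=\sigma$ and

$$
H_\nu=-\sum_{\{i,j\}}J_{ij}\sigma_i\sigma_j-\sum_iB_i\sigma_i,\qquad\nu=(J_{ij},B_i),\quad|J_{ij}|,|B_i|\le1,
$$

where the first sum runs over the edges. Let $\sigma^i$ be $\sigma$ with the $i$-th spin flipped, and $\nabla_i\phi(\sigma)=\phi(\sigma^i)-\phi(\sigma)$. The rates are

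$$
R_k(\sigma\to\sigma^i)=\Gamma_{ik}\,e^{-\beta_k\nabla_iH_\nu(\sigma)/2},
$$

with arbitrary fixed weights $\Gamma_{ik}\ge0$ satisfying $\sum_k\Gamma_{ik}=1$.

**Theorem 2.** *If all $\beta_k\le\beta_0:=1/\{800(2z+1)\}$, then Theorem 1 holds for this model with $\epsilon_0=1/2$ and $C=440(2z+1)V$.*

The admissible temperature differences and the bound on the error per site are thus independent of $V$. We have not optimized the constants.

### 2.3 Unavoidable error at every order

Take two baths at fixed temperatures, and let $Q_k=\int dt\,J_k$. By a *relation of order $n$* we mean any formula

$$
\Delta S=-\langle\Theta^{\rm ex}\rangle+\mathcal X+\text{error}.
$$

Here $S$ is any function of $\alpha$, and $\mathcal X$ is a linear combination of the odd parts of joint cumulants of $Q_1,Q_2,W$ of orders $2,\dots,n$. The coefficients may depend arbitrarily on the temperatures and on the model, but not on the path of $\nu$. On closed paths, this class contains (2.4), (2.8) and the truncated expansions of (2.5).

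**Theorem 3.** *For each $n\ge1$ there are a two-state model with $\beta_{1,2}=1\pm\epsilon$, a set of $2n$ closed paths of $\nu$ independent of $\epsilon$, and constants $c,\epsilon_1>0$ with the following properties.*

*(i) For $0<\epsilon\le\epsilon_1$, every relation of order $n$ has $|\text{error}|\ge c\,\epsilon^{2n}$ on at least one of these paths.*

*(ii) On closed paths, $\mathcal X$ reduces to a combination of the odd parts of the cumulants $\kappa(\Psi,\dots,\Psi)$ and $\kappa(W,\Psi,\dots,\Psi)$. If the error is $o(\epsilon^{2n-1})$ on all $2n$ paths, the coefficients of this combination converge as $\epsilon\to0$ to those given by (2.8).*

In particular, no relation of finite order is exact. Also, (2.4) contains no term $\langle\Psi;\Psi\rangle$, so by (ii) its error is not $o(\epsilon^3)$. The gain in (1.1) cannot be obtained by a sharper estimate of (2.4).

## 3 Derivation

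We first compute the quasi-static generating function of the $K_p$. It is the sum of the change of a state function and a function $\Omega(\lambda)$ that is odd about $\lambda=1/2$. Hermite's formula then expresses $\mathcal R_n$ through the $(2n+1)$-th derivative of $\Omega$. This derivative is small because $\Omega$ is analytic, with linear growth, in a region of size $1/\epsilon$.

For Theorem 2 we make this analyticity uniform in the volume. For Theorem 3 we construct cycles whose generating functions approximate arbitrary polynomials.

### 3.1 Ingredients for the derivation

#### 3.1.1 The tilted matrix and its symmetry

For $\chi\in\mathbb C^m$, let $L(\alpha,\chi)$ be the matrix with off-diagonal entries

$$
L(y,x)=\sum_kR_k(x\to y)\,e^{\chi_k\{H_\nu(y)-H_\nu(x)\}},
$$

and with minus the escape rates on the diagonal. For real $\chi$, the Perron–Frobenius theorem gives a simple eigenvalue $\mu$ whose real part exceeds that of all others. Its left and right eigenvectors are positive. We write the left one as $e^{f(\alpha,\chi)}$, with any normalization that is smooth in $\alpha$ and analytic in $\chi$.

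The weight $e^{-\lambda\Psi}$ corresponds to $\chi=\lambda a$. We write $L_\lambda$ and $f_\lambda$ for this choice. By (2.1) and the assumption on escape rates, we have the standard symmetry [12, 13]

$$
L_\lambda(y,x)=e^{-h(y)}L_{1-\lambda}(x^*,y^*)\,e^{h(x)}.
$$

The left and right Perron vectors of $L_\lambda$ can therefore be taken as

$$
l=e^{f_\lambda},\qquad r=e^{-h+f_{1-\lambda}^*}.\tag{3.1}
$$

In particular $\rho\propto e^{-h+f_1^*}$.

We use the notation

$$
[\phi]_g=\frac{\sum_x\phi(x)e^{g(x)}}{\sum_xe^{g(x)}},\qquad\pi=-h+f_\lambda+f^*_{1-\lambda},\qquad Y_\lambda=\sum_xe^{-h(x)+f_\lambda(x)}.
$$

Since $e^{\tau(L_\lambda-\mu)}\to r\,l^{\mathsf T}/(l\cdot r)$, the limit (2.6) exists and

$$
e^{\gamma_\alpha(\lambda)}=Z\,(l\cdot\rho)/Y_\lambda.\tag{3.2}
$$

By analytic perturbation theory and compactness, these statements persist for $\lambda$ in a complex neighborhood of $[0,1]$, uniformly along a given path.

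#### 3.1.2 From step protocols to the quasi-static limit

The next lemma combines the geometric phase formula of [6, 11] with (3.1). Below, $d$ is the differential with respect to $\alpha$ at fixed $\lambda$.

**Lemma 4.** *Uniformly for $\lambda$ in a complex neighborhood of $[0,1]$,*

$$
D(\lambda):=\lim_{\rm qs}\frac12\log\frac{\langle e^{-\lambda\Phi}\rangle}{\langle e^{-\lambda\Phi}\rangle^\dagger}=\frac12\Delta\{\log Z-\gamma(\lambda)\}+\Omega(\lambda).\tag{3.3}
$$

*Here $\Omega(\lambda)=\int\omega_\lambda$ is the integral along the path of the one-form*

$$
\begin{aligned}
2\omega_\lambda={}&\big[df_\lambda-df^*_{1-\lambda}+(1-2\lambda)\,dh\big]_\pi\\
&+[df_{1-\lambda}-dh]_{-h+f_{1-\lambda}}-[df_\lambda-dh]_{-h+f_\lambda}.
\end{aligned}\tag{3.4}
$$

*It satisfies $\Omega(1-\lambda)=-\Omega(\lambda)$. Moreover, $K_p=(-1)^pD^{(p)}(0)$, formula (2.11) holds, and*

$$
K_1=\langle\Theta^{\rm ex}\rangle+\Delta(\beta U).\tag{3.5}
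$$

*Proof.* In this proof a subscript $j$ denotes evaluation at $\alpha_j$. Let $T_j$ be multiplication by $e^{-\lambda(h_j-h_{j-1})}$. Then

$$
\langle e^{-\lambda\Phi}\rangle=1\cdot e^{\tau L_N}T_N\cdots e^{\tau L_1}T_1e^{\tau L_0}\rho_0 .
$$

Letting $\tau\to\infty$ gives

$$
e^{-\tau\sum_j\mu_j}\langle e^{-\lambda\Phi}\rangle\to(1\cdot r_N)\,\frac{l_0\cdot\rho_0}{l_0\cdot r_0}\prod_{j=1}^N\frac{l_j\cdot T_jr_{j-1}}{l_j\cdot r_j}.
$$

The logarithm of the product is a Riemann sum for $-I$, with error $O(1/N)$, where $I=\int[d\log r+\lambda\,dh]_\pi$. The logarithm of the whole expression therefore tends to

$$
G=\log(1\cdot r_{\rm f})+\log\frac{l_{\rm i}\cdot\rho_{\rm i}}{l_{\rm i}\cdot r_{\rm i}}-I.\tag{3.6}
$$

The reversed operation has the same $\sum_j\mu_j$. Its limit $G^\dagger$ is obtained by exchanging i with f and replacing $I$ by $-I$.

Using $d\log(l\cdot r)=[d\log l+d\log r]_\pi$, we find

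$$
D=\frac{G-G^\dagger}2=\frac12\Delta\log\frac{1\cdot r}{l\cdot\rho}+\frac12\int[d\log l-d\log r-2\lambda\,dh]_\pi .
$$

Now insert (3.1), (3.2), $1\cdot r=Y_{1-\lambda}$ and $d\log Y_\lambda=[df_\lambda-dh]_{-h+f_\lambda}$. This gives (3.3) and (3.4). The substitution $x\to x^*$ in the first average of (3.4) shows that $\omega_{1-\lambda}=-\omega_\lambda$.

The convergence is uniform in complex $\lambda$, so we may differentiate the limits. Hence $K_p=(-1)^pD^{(p)}(0)$.

Next, (3.6) gives $G+G^\dagger=q_{\rm i}+q_{\rm f}$, where

$$
q(\lambda)=\log\frac{(1\cdot r)(l\cdot\rho)}{l\cdot r}=\lim_{\tau\to\infty}\big\{\log\langle e^{-\lambda\Psi}\rangle_{\rm ss}-\tau\mu\big\}.
$$

Thus $D=G-(q_{\rm i}+q_{\rm f})/2$, and differentiation gives (2.11).

For $p=1$, stationarity gives $q_1=0$. The rate $v_1$ is the steady entropy production rate, because the steady heat currents sum to zero. Equation (3.5) now follows from (2.2). ∎

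#### 3.1.3 Hermite's formula

Put $\mathcal B_n[\phi]=\sum_{p=0}^nb_{n,p}\phi^{(p)}(0)$. Repeated integration by parts gives the classical identity [14]

$$
\sum_{p=0}^nb_{n,p}\big\{\phi^{(p)}(0)-(-1)^p\phi^{(p)}(1)\big\}=\frac{(-1)^{n+1}}{(2n)!}\int_0^1\lambda^n(1-\lambda)^n\phi^{(2n+1)}(\lambda)\,d\lambda.\tag{3.7}
$$

If $\phi(1-\lambda)=-\phi(\lambda)$, the left side equals $2\mathcal B_n[\phi]$. We also note that $b_{n,0}=1$, $b_{n,1}=1/2$, and

$$
p!\,b_{n,p}=\prod_{j=0}^{p-1}\frac{n-j}{2n-j}\le2^{-p}.\tag{3.8}
$$

#### 3.1.4 Analyticity in the counting field

All our upper bounds follow from one condition, with constants $\chi_0,M>0$.

**Condition A.** The function $f(\alpha,\chi)$ can be chosen smooth in $\alpha$ and holomorphic in a neighborhood of $|\chi|\le\chi_0$, with $f(\alpha,0)=0$, so that the following holds. For all

$$
g=-h+s\,f(\alpha,\chi)+t\,f(\alpha,\chi')^*,\qquad s,t\in[0,1],\quad|\chi|,|\chi'|\le\chi_0,
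$$

we have $\sum_xe^{g(x)}\ne0$ and $|[\phi]_g|,|[\phi^*]_g|\le M$. Here $\phi$ is $f(\alpha,\chi'')$ with $|\chi''|\le\chi_0$, or the derivative of this function or of $h$ along a unit vector in $(\alpha,\chi)$.

Every model of Section 2.1 satisfies Condition A. At $\chi=0$ the left eigenvector is the constant $1$, and its eigenvalue is simple. Normalize one component to $1$. Analytic perturbation theory and compactness then give a $\chi_0$ for which $f$ is holomorphic and $|f(x)|\le1/2$.

It follows that $|\mathrm{Im}\,g|\le1$, so $|\sum e^g|\ge\cos(1)\sum|e^g|$. Hence $|[\phi]_g|\le2\max_x|\phi(x)|$, which is bounded by compactness.

### 3.2 Derivation of the relations: Theorem 1

We prove the theorem with

$$
C=11M,\qquad\epsilon_0=\chi_0/(2\bar\beta),\tag{3.9}
$$

where $\bar\beta$ is any upper bound on $\beta$.

**The relation.** Apply $2\mathcal B_n$ to (3.3). Since $D(0)=\gamma(0)=0$, we get

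$$
-K_1+2\sum_{p=2}^n(-1)^pb_{n,p}K_p=\Delta\{\log Z-\mathcal B_n[\gamma]\}+2\mathcal B_n[\Omega].
$$

By (3.5) and (3.7), this is (2.8) with the exact remainder

$$
\mathcal R_n=\frac{(-1)^n}{(2n)!}\int_0^1\lambda^n(1-\lambda)^n\,\Omega^{(2n+1)}(\lambda)\,d\lambda.\tag{3.10}
$$

So far we have not assumed that $\epsilon$ is small.

**The error.** If $\epsilon=0$, then $\Omega$ is linear in $\lambda$ and $\mathcal R_n=0$. Otherwise let $\Lambda=\epsilon_0/\epsilon\ge1$, and let $\lambda\in\mathbb C$ lie within distance $\Lambda$ of $[0,1]$.

Then $|\lambda|,|1-\lambda|\le2\Lambda$, so $|\lambda a|,|(1-\lambda)a|\le\chi_0$ along the whole path. By Condition A, (3.4) is holomorphic in this region.

The differential $df_\lambda$ is the derivative of $f$ along $(d\alpha,\lambda\,da)$. Since $|da|\le2|d\alpha|$, this vector has norm at most $4\Lambda|d\alpha|$. The same holds with $1-\lambda$ in place of $\lambda$.

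The four terms of (3.4) that contain $df$ thus contribute at most $16M\Lambda|d\alpha|$. Those that contain $dh$ contribute at most $(4\Lambda+2)M|d\alpha|$. Therefore

$$
|\Omega(\lambda)|\le11M\Lambda\delta .
$$

For $\lambda\in[0,1]$, Cauchy's estimate gives

$$
|\Omega^{(2n+1)}(\lambda)|\le(2n+1)!\,11M\delta\,\Lambda^{-2n}.
$$

Substituting into (3.10) and using $\int_0^1\lambda^n(1-\lambda)^nd\lambda=n!^2/(2n+1)!$ proves (2.9).

**Comparison with the symmetrized entropy.** From (3.2) and $\rho\propto e^{-h+f_1^*}$ we obtain

$$
\gamma(\lambda)=\int_0^1ds\,\big\{[f_\lambda]_{-h+sf_\lambda+f_1^*}-[f_\lambda]_{-h+sf_\lambda}\big\},
$$

$$
S_n-S_{\rm sym}=-\mathcal B_n[\gamma]-\int_0^1ds\,[f_1]_{-h+sf_1}+\frac12[f_1+f_1^*]_{-h+f_1^*}.\tag{3.11}
$$

Fix $\alpha$, and regard the vector $a$ in $f_\lambda=f(\alpha,\lambda a)$ as an independent complex variable with $|a|\le\chi_0$. For $|\lambda|\le1$ we have $|\gamma|\le2M$. Cauchy's estimate and (3.8) then give $|\mathcal B_n[\gamma]|\le2M$. The right side of (3.11) is therefore holomorphic in $a$ and bounded by $4M$.

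We have $f_1=O(|a|)$ and $f_\lambda=\lambda f_1+O(|a|^2)$. Write $[\,\cdot\,]$ and $[\,\cdot\,;\cdot\,]$ for the canonical mean and covariance. Up to $O(|a|^3)$, the three terms of (3.11) are

$$
-\tfrac12[f_1;f_1^*],\qquad-[f_1]-\tfrac12[f_1;f_1],\qquad[f_1]+\tfrac12[f_1;f_1^*]+\tfrac12[f_1;f_1].
$$

Their sum is zero. The Schwarz lemma, applied on the complex line through $a$, bounds (3.11) by $4M(|a|/\chi_0)^3$. Since $|a|/\chi_0\le\epsilon/(2\epsilon_0)$, this proves (2.10). ∎

*Remark.* The product in (3.8) tends to $2^{-p}$ as $n\to\infty$. By dominated convergence, $S_n\to\beta U+\log Z-\gamma(1/2)$ for $\epsilon\le\epsilon_0$. Since $\Omega(1/2)=0$, equation (3.3) shows that $\beta F=\gamma(1/2)-\log Z$ satisfies (2.5). The entropies $S_n$ thus converge to the entropy associated with the exact equality.

### 3.3 Derivation of the uniform bound: Theorem 2

We verify Condition A with $\chi_0=\beta_0$ and $M=40(2z+1)V$. Theorem 2 then follows from (3.9) with $\bar\beta=\beta_0$.

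The first step adapts the method of Kirkwood and Thomas [17], in the fixed point form of Datta and Kennedy [18]. The second is a standard high temperature argument (compare [19]). We give both in full.

**Norms.** Expand functions as $\phi=\sum_A\phi_A\sigma_A$, where $\sigma_A=\prod_{i\in A}\sigma_i$. Put

$$
|\phi|_1=\sum_A|\phi_A|,\qquad\|\phi\|=\max_j\sum_{A\ni j}|A|\,|\phi_A|.
$$

The norm $|\cdot|_1$ is submultiplicative. If $\phi$ has no constant term, then $|\phi|_1\le V\|\phi\|$.

For a family $F=(F_i)$ of functions indexed by the sites, put

$$
|||F|||=\max_i|F_i|_1+\max_j\sum_i\sum_{A\ni j}|(F_i)_A|.
$$

This norm is submultiplicative under the product $(F_iF_i')$, because a site in the symmetric difference of $A$ and $A'$ lies in $A$ or in $A'$. From $\nabla_i\phi=-2\sum_{A\ni i}\phi_A\sigma_A$ we get $|||\nabla\phi|||\le4\|\phi\|$.

**The eigenvector.** Let all parameters be complex, with $|\beta_k|,|\chi_k|<2\beta_0$ and $|J_{ij}|,|B_i|<2$. Define

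$$
w_i=\sum_k\Gamma_{ik}\,e^{(\chi_k-\beta_k/2)\nabla_iH_\nu},
$$

and let $w_i^0$ be its value at $\chi=0$. We have $|||\nabla H_\nu|||\le8(2z+1)$ and $|\chi_k-\beta_k/2|<3\beta_0$. Expanding the exponential gives

$$
|||w-1|||,\ |||w^0-1|||\le e^{0.03}-1<1/30.
$$

The function $e^f$ is a left eigenvector precisely when $\sum_i(w_ie^{\nabla_if}-w_i^0)$ is constant. Write

$$
w_ie^{\nabla_if}-w_i^0=\nabla_if+N_i(f),
$$

$$
N_i(f)=(w_i-w_i^0)+(w_i-1)(e^{\nabla_if}-1)+(e^{\nabla_if}-1-\nabla_if).
$$

Take $f$ without constant term. Since $\sum_i\nabla_if=-2\sum_A|A|f_A\sigma_A$, the eigenvector equation becomes $f=\mathcal Tf$, where

$$
(\mathcal Tf)_A=\frac1{2|A|}\sum_i\big(N_i(f)\big)_A\qquad(A\ne\emptyset).
$$

By the definitions, $\|\mathcal Tf\|\le\frac12|||N(f)|||$, and the same inequality holds for differences. On the ball $\|f\|\le1/20$ we therefore have

$$
\|\mathcal Tf\|\le\tfrac12\Big\{\tfrac2{30}+\tfrac1{30}(e^{1/5}-1)+e^{1/5}-\tfrac65\Big\}<\tfrac1{20},
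$$

$$
\|\mathcal Tf-\mathcal Tf'\|\le2\Big\{\tfrac1{30}e^{1/5}+e^{1/5}-1\Big\}\|f-f'\|\le0.53\,\|f-f'\|.
$$

The iterates starting from $0$ converge uniformly to a fixed point, which is therefore holomorphic in all parameters. It vanishes at $\chi=0$. For real parameters it is real, so $e^f$ is positive and is the Perron vector.

Now take $\alpha$ in the physical range and $|\chi|\le\beta_0$. A complex line through this point in a unit direction stays in the above domain for a distance $\beta_0$. By Cauchy's estimate, the derivative of $f$ in that direction has norm at most $1/(20\beta_0)=40(2z+1)$. The corresponding derivative of $h$ has norm at most $2(2z+1)$. Every $\phi$ in Condition A thus satisfies $|\phi|_1\le M$.

**Complex averages.** The functions $g$ in Condition A satisfy $\|g\|\le\beta_0(2z+1)+1/10<1/2$. Put $\mathcal Z_A=\sum_\sigma\sigma_Ae^{g}$.

For $A\neq\emptyset$, choose $j\in A$ and write $g=g'+\sigma_j\eta$, with $g'$ and $\eta$ independent of $\sigma_j$. Then $|\eta|_1\le1/2$. Summing over $\sigma_j$ shows that

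$$
\mathcal Z_A=\sum_\sigma\sigma_{A\setminus\{j\}}\tanh(\eta)\,e^g.
$$

Since $|\tanh\eta|_1\le\tan(1/2)<1$, we obtain

$$
|\mathcal Z_A|\le\tan(1/2)\max_{A'}|\mathcal Z_{A'}|\qquad(A\ne\emptyset).
$$

The $\mathcal Z_{A'}$ cannot all vanish, because $e^g$ is not the zero function. The maximum is therefore positive and is attained at $A'=\emptyset$. Hence $\sum e^g\ne0$ and $|[\phi]_g|\le|\phi|_1\le M$. This verifies Condition A. ∎

### 3.4 Derivation of the lower bound: Theorem 3

**Reduction to one function.** Fix $\beta_{1,2}=1\pm\epsilon$, so that $\tilde W=W$ and $\Psi=-\epsilon(Q_1-Q_2)$. Since $Q_1+Q_2+W=\Delta H$, every joint cumulant of $Q_1,Q_2,W$ is a linear combination of joint cumulants of $\Psi,W,\Delta H$ of the same order.

Repeat the derivation of (3.6) for the weight $e^{-\lambda\Psi-\zeta W-\zeta'\Delta H}$ on a closed path. The variable $\zeta$ replaces $\lambda$ in $T_j$. The variable $\zeta'$ changes only the end factors, which are the same for both directions. The generating function of the odd parts is therefore

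$$
P(\lambda)-\zeta\,\mathcal W(\lambda),\qquad P=-\oint[d\log r]_\pi=\oint[d\log l]_\pi,\qquad\mathcal W=\oint[dh]_\pi.\tag{3.12}
$$

The term containing $\zeta$ is already odd under reversal. The correlation in (2.4) thus equals its odd part.

By (3.1), and because $l$ is constant at $\lambda=0$,

$$
\mathcal W(\lambda)=P(\lambda)+P(1-\lambda),\qquad P(0)=0.
$$

The only odd parts that can be nonzero are those of $\kappa(\Psi,\dots,\Psi)$ and $\kappa(W,\Psi,\dots,\Psi)$. With $p$ copies of $\Psi$, they equal $(-1)^pP^{(p)}(0)$ and $(-1)^pP^{(p)}(0)+P^{(p)}(1)$, respectively. In particular $\langle\Theta^{\rm ex}\rangle=P(1)-P'(0)$.

On a closed path $\Delta S=0$. The error of any relation of order $n$ therefore has the form

$$
\mathcal L[P]=P(1)+\sum_{p=1}^{n-1}s_pP^{(p)}(1)+\sum_{p=1}^nt_pP^{(p)}(0).\tag{3.13}
$$

The numbers $s_p,t_p$ determine the coefficients in part (ii) through a fixed affine map.

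Let $\mathsf j[P]\in\mathbb R^{2n}$ list the values and derivatives appearing in (3.13). The map $\mathsf j$ is a bijection from the polynomials of degree at most $2n$ that vanish at $0$ onto $\mathbb R^{2n}$. Indeed, a polynomial in its kernel has $2n+1$ zeros, counted with multiplicity.

Consider the polynomial of degree $2n$

$$
P_*(\lambda)=\frac{\int_0^\lambda t^n(1-t)^{n-1}dt}{\int_0^1t^n(1-t)^{n-1}dt}.
$$

Whatever the coefficients in (3.13), it satisfies

$$
\mathcal L[P_*]=1.\tag{3.14}
$$

We now reproduce $\mathsf j[P_*]$ by combining actual cycles.

**The model.** We use a two-state heat pump of the type studied in [11, 20]. Let $x=x^*\in\{0,1\}$, $H_\nu=Ex$ and $\nu=(E,u)\in[0,1]\times[-1,1]$. With $\theta_k=1/(1+e^{\beta_kE})$ and $\Gamma_{1,2}=(1\pm u)/2$, take

$$
R_k(0\to1)=\Gamma_k\theta_k,\qquad R_k(1\to0)=\Gamma_k(1-\theta_k).
$$

The counting field is $\chi=(y,-y)$ with $y=\lambda\epsilon$. For a fixed cycle, analytic perturbation theory gives

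$$
P(\lambda)=\sum_{p\ge1}c_p(\epsilon)\,y^p.
$$

The series converges, with a bounded sum, in a disc of $y$ independent of small $\epsilon$. The coefficients are continuous at $\epsilon=0$.

To compute $c_p(0)$, set both inverse temperatures to $1$ and keep $y$ free. With $\theta=1/(1+e^E)$ and $\eta_\pm=\cosh yE\pm u\sinh yE$,

$$
L=\begin{pmatrix}-\theta&(1-\theta)\eta_-\\ \theta\eta_+&-(1-\theta)\end{pmatrix}.
$$

Normalize $l(0)=r(0)=1$. Solving the eigenvalue problem gives

$$
\log\frac{l(1)}{r(1)}=E-2\varphi,\qquad\varphi=\operatorname{artanh}(u\tanh yE),
$$

$$
\mathcal M:=\frac{1-l(1)r(1)}{1+l(1)r(1)}=\frac{\sinh(E/2)}{\sqrt{\cosh^2(E/2)+(1-u^2)\sinh^2yE}}.
$$

Since $P=\frac12\oint[d\log(l/r)]_\pi$, it follows that

$$
\sum_pc_p(0)y^p=-\frac14\oint\mathcal M\,dE+\frac12\oint\mathcal M\,d\varphi.\tag{3.15}
$$

The first term is even in $y$ and the second is odd.

**The cycles.** Take the rectangle

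$$
(E,u):\ (0,0)\to(E_0,0)\to(E_0,1)\to(0,1)\to(0,0).
$$

Put $\xi=yE_0$ and $E=sE_0$. Uniformly for complex $|\xi|\le1/2$, as $E_0\to0$,

$$
\mathcal M=\frac{sE_0}{2\sqrt{1+(1-u^2)\sinh^2s\xi}}\,\{1+O(E_0^2)\}.
$$

The first and third sides of the rectangle give

$$
-\frac14\oint\mathcal M\,dE=-\frac{E_0^2}8\Big\{\int_0^1s\,(\operatorname{sech}s\xi-1)\,ds+O(E_0^2)\Big\}.
$$

To leading order, the second side contributes to $\oint\mathcal M\,d\varphi$ the amount

$$
\frac{E_0}{2\cosh\xi}\int_0^1\frac{\tanh\xi\;du}{(1-u^2\tanh^2\xi)^{3/2}}=\frac{E_0}2\tanh\xi.
$$

The third side contributes $-E_0\xi/4$, and the other two contribute nothing. Hence

$$
\frac12\oint\mathcal M\,d\varphi=\frac{E_0}4\Big\{\tanh\xi-\frac\xi2+O(E_0^2)\Big\}.
$$

All even Taylor coefficients of $\operatorname{sech}$ and all odd Taylor coefficients of $\tanh$ are nonzero. As $E_0\to0$, the coefficient $c_p(0)$ is therefore asymptotic to a nonzero constant times $E_0^{p+1}$ for odd $p$, and times $E_0^{p+2}$ for even $p\ge2$. The $c_p(0)$ of a given parity are thus linearly independent functions of $E_0$.

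Reflecting the rectangle by $u\to-u$ multiplies $c_p(0)$ by $(-1)^p$, which separates the two parities. The vectors $(c_1(0),\dots,c_{2n}(0))$ of all these cycles consequently span $\mathbb R^{2n}$.

Choose $2n$ cycles whose vectors form a basis, and call their generating functions $P_1,\dots,P_{2n}$. The matrix $\mathsf C(\epsilon)$, whose $(i,p)$ entry is $c_p(\epsilon)$ for the $i$-th cycle, has a bounded inverse for small $\epsilon$. For $p=1,\dots,2n$ we then have

$$
\tilde P_p:=\epsilon^{-p}\sum_i\big(\mathsf C(\epsilon)^{-1}\big)_{pi}P_i=\lambda^p+O(\epsilon),\tag{3.16}
$$

uniformly for complex $|\lambda|\le2$.

**Proof of (i).** By (3.16), the vectors $\mathsf j[\tilde P_p]$ converge to a basis of $\mathbb R^{2n}$. Thus $\mathsf j[P_*]=\sum_p\xi_p\,\mathsf j[\tilde P_p]$, with numbers $\xi_p$ that stay bounded as $\epsilon\to0$. By (3.14),

$$
1=\sum_p\xi_p\,\mathcal L[\tilde P_p]\le\text{const}\cdot\epsilon^{-2n}\max_i|\mathcal L[P_i]|.
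$$

The constant does not depend on $\mathcal L$, which proves (i).

**Proof of (ii).** Let $\mathcal L_n$ be the functional corresponding to (2.8). By Theorem 1, the hypothesis and (3.16),

$$
(\mathcal L-\mathcal L_n)[\tilde P_p]\to0\qquad(p\le2n-1).
$$

By (3.14), we also have $(\mathcal L-\mathcal L_n)[P_*]=0$. Since $P_*$ has degree exactly $2n$, the vectors $\mathsf j[\tilde P_1],\dots,\mathsf j[\tilde P_{2n-1}],\mathsf j[P_*]$ converge to a basis. All coefficients of $\mathcal L-\mathcal L_n$ therefore tend to zero. ∎

*Remark (truncations of the exact equality).* Truncating the cumulant expansion of (2.5) at order $n$ replaces $D(1/2)$ by the value at $1/2$ of the Taylor polynomial of $D$ of degree $n$. This is a functional $\mathcal L$ with constant coefficients. By (3.16), an error $o(\epsilon^p)$ with $p\le2n$ would force $\mathcal L[\lambda^p]=0$.

Let $p$ be the even member of $\{n,n+1\}$. For $P=\lambda^p$, equation (3.12) gives $D=(1-\lambda)\lambda^p-\lambda(1-\lambda)^p$, which vanishes at $1/2$. The omitted Taylor terms sum to $-2^{-p}$ if $p=n$, and to $p\,2^{-p}$ if $p=n+1$. Neither sum is zero, so the error is not $o(\epsilon^p)$. An error $O(\epsilon^{2n})$ by truncation therefore requires at least $2n-1$ cumulants.

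## 4 Summary and discussions

**Accuracy and order of correlations.** Cumulants up to order $n$ give a Clausius relation with error $O(\epsilon^{2n})$, and no linear relation of the same order does better. The path dependence that KNST called a "twist" thus recurs at every even order in $\epsilon$. Each additional cumulant removes two orders of it.

**Relation to the earlier nonlinear term.** On closed isothermal paths with $\beta=1$, the correction in (2.4) is $\frac12\langle W;\Psi\rangle$. The correction in (1.1) is the odd part of

$$
\tfrac13\langle W;\Psi\rangle+\tfrac16\langle\Psi;\Psi\rangle.
$$

By (3.12), the odd parts of these two correlations coincide for $P=\lambda$ and $P=\lambda^2$, that is, through order $\epsilon^2$. This is consistent with the uniqueness argued in [1], which concerns that order. The third order distinguishes the two correlations and fixes their weights.

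**Entropy for NESS.** All the $S_n$ agree with $S_{\rm sym}$ through second order. Beyond that order they are defined by the cumulants in (2.7) and may differ from one another. We do not claim that $S_{\rm sym}$ itself satisfies (1.1).

**Future issues.** Finiteness of the state space is used to obtain an isolated leading eigenvalue and Condition A. If these properties are assumed for the Langevin or thermal wall dynamics of [1], Sections 3.1 and 3.2 give the same relations at the formal level of that paper. We have not proved them for those models.

Theorem 2 requires high temperature and a bath at every site. A system driven only through its boundary relaxes slowly, and a size-independent $\epsilon_0$ remains open in that case.

Finally, the variances in (1.1) grow with the duration of the operation, while their difference stays finite. Measuring the difference therefore requires many repetitions. Theorem 3 shows that the variance of $\Psi$ cannot be omitted from a two-point relation of this accuracy.
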